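\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\newcommand{\pk}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\N}{\boldsymbol{N}}
\newcommand{\prooftheo}[1]{\medskip\noindent\textsc{Proof of Theorem} \ref{#1}.\ }
\newcommand{\QED}{\hfill $\Box$}

\begin{document}

\begin{center}
{\Large A short proof of vanishing relative error\\[2pt]
for the modified Asmussen-Kroese estimator}

\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Kortschak and Hashorva (2013) proposed a modified Asmussen-Kroese estimator for the tail of a sum of
dependent log-Gaussian risks, and proved that it has asymptotically vanishing relative error, even when
the correlations approach one as the threshold grows. We give a short, self-contained proof of their
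theorem. In each dominant stratum the normalised estimator lies between two explicit functions of a
single chi-square variable, and dominated convergence finishes the argument. The same bounds work under a
weaker condition on the correlations, cover all relative moments, and yield the tail asymptotics of the sum.\\
{\it Key words and phrases}: Asmussen-Kroese estimator; conditional Monte Carlo; log-Gaussian
distribution; hazard rate; asymptotically vanishing relative error.

\section{Introduction}
Sums of correlated log-Gaussian variables are a standard model for aggregated risk in insurance and
finance. Their tails have no closed form and are usually computed by rare-event simulation, see e.g.,
Asmussen et al.\ (2011) and Botev et al.\ (2017).

We work in the model of Kortschak and Hashorva (2013), whose parameters may vary with the threshold $u$.
Fix $d\ge2$ and positive constants $\lambda_i,\beta_i$, $i\le d$, and let $\gamma_u>0$ satisfy
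$\gamma_u\to\gamma\in(0,\infty)$. Limits are taken as $u\to\infty$ unless stated otherwise, and $f\sim g$
stands for $f/g\to1$. Let $(Y_1(u),\ldots,Y_d(u))$ be a centered Gaussian vector with unit variances and
non-singular correlation matrix $\Sigma_u=(\sigma_{ij}(u))$, and put
\[
X_i(u)=\lambda_ie^{\beta_i\gamma_uY_i(u)},\qquad S(u)=\sum_{i=1}^dX_i(u),\qquad \alpha(u)=\pk{S(u)>u}.
\]
An unbiased estimator $Z(u)$ of $\alpha(u)$ has \emph{asymptotically vanishing relative error} if
\[
\E{\bigl(Z(u)/\alpha(u)\bigr)^2}\to1 .
\]
The main theorem of Kortschak and Hashorva (2013), Theorem 3.1 there, asserts this property for their
modified Asmussen-Kroese estimator. The aim of this note is to derive it from two elementary facts: the
Gaussian hazard rate is increasing and asymptotically linear, and the exponential function lies below its
chords. The further results of that paper, which concern general log-elliptical risks, are not treated here.

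The note is organised as follows. Section 2 recalls the estimator, the known theorem and its original
proof. Section 3 states the form of the theorem that our argument gives. Section 4 contains the proofs.

\section{The estimator and known results}
Write $M(u)=\max_{i\le d}X_i(u)$ and
\[
E_j(u)=\{S(u)>u,\ X_j(u)=M(u)\},\qquad p_j(u)=\pk{X_j(u)>u},\qquad p(u)=\sum_{j=1}^dp_j(u).
\]
Ties have probability zero because $\Sigma_u$ is non-singular, so $\alpha(u)=\sum_j\pk{E_j(u)}$. For
independent and identically distributed risks, Asmussen and Kroese (2006) estimate $\pk{E_j(u)}$ by
conditioning on all risks except the $j$th. For the relative error of that estimator see Hartinger and
Kortschak (2009) and Asmussen and Kortschak (2012). For correlated log-Gaussian risks, Asmussen et al.\
(2011) achieve vanishing relative error by importance sampling.

The construction of Kortschak and Hashorva (2013) is the following. Let $\N=(N_1,\ldots,N_d)^\top$ be a
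standard Gaussian vector and $\N_{-j}=(N_k)_{k\ne j}$. For each $j$ separately, factorise $\Sigma_u$ so
that $Y_j(u)=N_j$. Then, for $i\ne j$,
\begin{equation}\label{rep}
Y_i(u)=\sigma_{ij}(u)N_j+\sum_{k\ne j}a_{ik}(u)N_k,\qquad \sum_{k\ne j}a_{ik}(u)^2=1-\sigma_{ij}(u)^2 .
\end{equation}
In this representation set $Z_j(u)=\pk{E_j(u)\mid\N_{-j}}$. Draw an index $\mathcal I$, independent of
$\N$, with $\pk{\mathcal I=j}=p_j(u)/p(u)$. The \emph{modified Asmussen-Kroese estimator} is
\begin{equation}\label{MAK}
Z_{MAK}(u)=p(u)\,\frac{Z_{\mathcal I}(u)}{p_{\mathcal I}(u)} .
\end{equation}
Its mean is $\sum_j\E{Z_j(u)}=\alpha(u)$. To state their result, let $J=\{j:\beta_j=\max_i\beta_i\}$ and,
for a given function $e$, let
\[
e_i^*(u)=\beta_i\gamma_u\,u\,\frac{e(x_i)}{x_i},\qquad\text{where } x_i=(u/\lambda_i)^{1/(\beta_i\gamma_u)}.
\]
The arXiv version of the theorem is printed with $e(x)=x^{-1}\log x$. The log-Gaussian scaling function
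is $e(x)=x/\log x$, cf.\ Kortschak and Hashorva (2014), and is presumably the one intended. We cover both.

\begin{theo}[Kortschak and Hashorva (2013)]\label{KH}
Let $e(x)=x/\log x$ or $e(x)=x^{-1}\log x$. Suppose that, for every $c,\epsilon>0$ and all distinct
$i,j\in J$,
\begin{equation}\label{old}
\sigma_{ij}(u)+c\sqrt{\frac{1-\sigma_{ij}(u)^2}{\log u}}\le
\frac{\beta_j}{\beta_i}\,\frac{\log(\epsilon e_i^*(u))}{\log u}
\end{equation}
holds for all sufficiently large $u$. Then $Z_{MAK}(u)$ has asymptotically vanishing relative error.
\end{theo}

The original proof is the only one we know of. It splits $\E{Z_j(u)^2}$ according to whether some
conditioning variable exceeds $c\sqrt{\log u}$, for a suitably tuned $c$. One part is estimated on the
logarithmic scale. The other is reduced to a nonlinear inequality in $N_j$, which is solved with the help
of an implicitly defined constant and a second limit $\epsilon\to0$. The outcome is an upper bound in terms
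of $p_j(u)$, so that $p(u)$ still has to be compared with $\alpha(u)$. In that paper the comparison is
provided by Theorem 4.1, which rests on two lemmas about integrals in the Gumbel max-domain of attraction.

\section{Convergence of all relative moments}
Theorem \ref{KH} is contained in the case $m=2$ of the next statement.

\begin{theo}\label{main}
Suppose that
\begin{equation}\label{new}
u^{\sigma_{ij}(u)-1}\log u\to0\qquad\text{for all distinct } i,j\in J .
\end{equation}
Then $\alpha(u)\sim p(u)$, and $\E{\bigl(Z_{MAK}(u)/\alpha(u)\bigr)^m}\to1$ for every $m\ge1$.
\end{theo}

The proof uses that, on $E_j(u)$, each ratio $X_i(u)/X_j(u)$ is at most one. An exponential capped at one
lies below a flat parabola, see \eqref{chord}. This leads to the two-sided bound \eqref{sandwich}, which
holds for \emph{every} value of $\N_{-j}$. Hence the expectation need not be split, there is no nonlinear
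inequality to solve, and no tail asymptotics of $S(u)$ are needed as an input.

\begin{remark}
a) Condition \eqref{new} is strictly weaker than \eqref{old}. For instance, if
$(1-\sigma_{ij}(u))\log u=\log\log u+\log\log\log u$, then \eqref{new} holds, while \eqref{old} fails
because of its square-root term.\\
b) The relation $\alpha(u)\sim p(u)$ is due to Asmussen and Rojas-Nandayapa (2008) for constant
parameters; for varying ones see Asmussen et al.\ (2011) and Kortschak and Hashorva (2013). The quantity
in \eqref{new} also appears as the relative size of the second-order term in Kortschak and Hashorva (2014).\\
c) From the original paper we keep the moment formula for the stratified estimator, the bound
$X_j(u)>u/d$ on $E_j(u)$, its use for discarding the indices $j\notin J$, and the application of the
Cauchy-Schwarz inequality to \eqref{rep}. Combining a hazard rate bound with dominated convergence is a
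classical device for subexponential distributions, see e.g., Pitman (1980). What we add is
Lemma \ref{ratio} and the resulting bound \eqref{sandwich}.
\end{remark}

\section{Proofs}
We give two short lemmas and then the proofs of both theorems. From now on $u$ is large, the argument $u$
is suppressed, and
\[
L=\log u,\qquad b_j=\beta_j\gamma_u .
\]
The first lemma collects two standard facts about the marginal tails.

\begin{lem}\label{tail}
For each $j\le d$ we have $-\log p_j\sim L^2/(2\beta_j^2\gamma^2)$. Moreover, there is a constant $K$ such
that for all large $u$
\begin{equation}\label{hazard}
\pk{X_j>ue^{-v}}\le p_j\,e^{KLv},\qquad v\ge0,\quad j\le d .
\end{equation}
\end{lem}

\begin{proof}
The hazard rate $h$ of $N_1$ satisfies $1/h(t)=\int_0^\infty e^{-tx-x^2/2}\,dx$, so $h$ is increasing and
$h(t)\sim t$ as $t\to\infty$. With $t=\log(u/\lambda_j)/b_j$ we obtain
$-\log p_j=\int_{-\infty}^th(s)\,ds\sim t^2/2$ and
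\[
\log\frac{\pk{X_j>ue^{-v}}}{p_j}=\int_{t-v/b_j}^th(s)\,ds\le\frac{h(t)}{b_j}\,v .
\]
Both claims follow since $t\sim L/(\beta_j\gamma)$.
\end{proof}

\begin{lem}\label{ratio}
Assume \eqref{new}, let $j\in J$ and put $Q=\sum_{k\ne j}N_k^2$. There are non-random $\eta_u\to0$ such
that, on the event $\{X_j>u/d\}$,
\[
\sum_{i\ne j}\min\Bigl(1,\frac{X_i}{X_j}\Bigr)\le V:=\frac{\eta_u(1+Q)}{L}.
\]
\end{lem}

\begin{proof}
For $\delta>0$ and $x\ge0$ we have
\begin{equation}\label{chord}
\min(1,e^{x-\delta})\le2e^{-\delta}+2x^2/\delta^2 .
\end{equation}
This is clear if $x\ge\delta$. On $[0,\delta]$ convexity gives $e^{(x-\delta)/2}\le e^{-\delta/2}+x/\delta$,
and \eqref{chord} follows by squaring.

Fix $i\ne j$ and put
\[
\kappa=1-\sigma_{ij}\beta_i/\beta_j,\qquad\delta=\kappa L,\qquad W=b_i\sum_{k\ne j}a_{ik}N_k .
\]
Then $Le^{-\delta}\to0$, and in particular $\delta\to\infty$. Indeed, for $i\in J$ this is \eqref{new},
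and for $i\notin J$ we have $\kappa\ge1-\beta_i/\beta_j>0$. Since $\beta_i\le\beta_j$, we also have
$1-|\sigma_{ij}|\le\kappa\le2$, so by the Cauchy-Schwarz inequality
\[
W^2\le b_i^2(1-\sigma_{ij}^2)Q\le2b_i^2\kappa Q .
\]
On $\{X_j>u/d\}$ the representation \eqref{rep} gives
\[
\frac{X_i}{X_j}=\frac{\lambda_i}{\lambda_j}\Bigl(\frac{X_j}{\lambda_j}\Bigr)^{-\kappa}e^{W}
\le\frac{\lambda_i}{\lambda_j}(d\lambda_j)^{\kappa}e^{W-\delta}\le Ce^{|W|-\delta}
\]
with a constant $C\ge1$. Hence, by \eqref{chord} with $x=|W|$,
\[
L\min\Bigl(1,\frac{X_i}{X_j}\Bigr)\le2CLe^{-\delta}+\frac{4Cb_i^2}{\delta}\,Q .
\]
Both coefficients on the right are non-random and tend to zero. Summing over $i\ne j$ proves the lemma.
\end{proof}

\prooftheo{main}
Fix $m\ge1$. Conditioning on $\mathcal I$ in \eqref{MAK} yields
\begin{equation}\label{mix}
\E{(Z_{MAK}/p)^m}=\sum_{j=1}^d\frac{p_j}{p}\,\E{(Z_j/p_j)^m}.
\end{equation}
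Note that $X_j>u/d$ on $E_j$.

Let $j\notin J$. By Lemma \ref{tail} we have $Z_j/p_j\le\pk{X_j>u/d}/p_j\le e^{KL\log d}$, while
$p_j/p\le e^{-\theta L^2}$ for some $\theta>0$. So the $j$th term of \eqref{mix} tends to zero, and
$\sum_{k\in J}p_k/p\to1$.

Let $j\in J$, and take $V$ from Lemma \ref{ratio}. On $E_j$ all ratios $X_i/X_j$ are at most one, so the
lemma gives $u<S\le(1+V)X_j\le e^VX_j$. Conversely, if $X_j>u$ and $V<1$, the lemma gives $X_i<X_j$ for
all $i\ne j$, so $E_j$ occurs. Thus
\[
\{X_j>u,\ V<1\}\subset E_j\subset\{X_j>ue^{-V}\}.
\]
Here $V$ is a function of $\N_{-j}$, and $X_j$ is independent of $\N_{-j}$. Taking conditional
probabilities and using \eqref{hazard}, we get
\begin{equation}\label{sandwich}
\mathbb I_{\{\eta_u(1+Q)<L\}}\ \le\ \frac{Z_j}{p_j}\ \le\ e^{K\eta_u(1+Q)} .
\end{equation}
The chi-square variable $Q$ does not depend on $u$, so both bounds tend to one pointwise. For large $u$
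the $m$th power of the upper bound is at most $e^{(1+Q)/4}$, which is integrable. By dominated convergence,
$\E{(Z_j/p_j)^m}\to1$.

Therefore \eqref{mix} tends to one for every $m\ge1$. As $Z_{MAK}$ is unbiased, the case $m=1$ reads
$\alpha\sim p$. We may thus replace $p$ by $\alpha$ on the left of \eqref{mix} without changing the limit.
\QED

\prooftheo{KH}
Let $i,j\in J$ be distinct, so that $\beta_i=\beta_j$. Both choices of $e$ satisfy $e(x)\le x/\log x$ for
$x>1$. Dropping the square-root term in \eqref{old}, we find for every $\epsilon>0$ and all large $u$
\[
u^{\sigma_{ij}}\le\epsilon e_i^*(u)\le\epsilon\,\frac{b_i^2\,u}{\log(u/\lambda_i)} .
\]
Hence \eqref{new} holds, and Theorem \ref{main} with $m=2$ gives the claim.
\QED

\end{document}
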